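\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniqueness and mass thresholds for Born-Infeld problems]
{Uniqueness and sharp mass thresholds\\ for normalized solutions to Born-Infeld problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study normalized solutions for a class of operators containing the Born-Infeld one, with a power nonlinearity of any exponent $p>2$. We prove that each positive frequency carries exactly one positive solution, and that energy minimizers of prescribed mass are unique. In the mass subcritical and mass critical cases, every admissible mass carries exactly one positive solution. In the mass supercritical case we find a second positive solution, count the positive solutions of large mass, and show that below a sharp threshold there are neither positive nor radial solutions. For a range of exponents, which includes the cubic problem in $\R^3$, there is no solution of any kind below this threshold.
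\end{abstract}

\maketitle

\section{Introduction}

In the nonlinear electrodynamics of Born and Infeld \cite{BI}, the Laplacian of classical electrostatics gives way to the operator
\begin{equation}\label{biop}
-{\rm div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right),
\end{equation}
which also expresses the mean curvature of spacelike graphs in Lorentz-Minkowski space \cite{BS}. Scalar field equations driven by \eqref{biop} have been solved by shooting \cite{A}, by truncation \cite{BDD,MP} and by nonsmooth variational methods \cite{BIM,BIMM}.

Baldelli, Mederski and Pomponio \cite{BMP} began the study of solutions with prescribed mass, through the problem
\begin{equation}\label{P}\tag{${\mathcal P}_a$}
\begin{cases}
-{\rm div}(a(|\nabla u|^2)\nabla u)=|u|^{p-2}u-\la u \qquad & \text{in }\RN,\\
u(x)\to 0 & \text{as }|x|\to+\infty,\\
\irn|u|^2\,dx=\rho^2,
\end{cases}
\end{equation}
in which $N\ge3$, $p>2$ and $\rho>0$ are given and $\la\in\R$ is unknown. Writing $A(s)=\int_0^sa(t)\,dt$, we assume throughout that
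\begin{enumerate}[label=(a\arabic*),ref=a\arabic*]
\setcounter{enumi}{-1}
\item\label{a0} $a:[0,1)\to(0,+\infty)$ is of class $\cC^1$;
\item\label{a1} $a(s)\to+\infty$ as $s\to1^-$;
\item\label{a2} $a$ is strictly increasing;
\item\label{a3} $sa(s)/A(s)$ is nondecreasing on $(0,1)$.
\end{enumerate}
The first three conditions are essentially those of \cite{BMP}. The additional condition \eqref{a3} says that $\log A(e^t)$ is convex, so it holds whenever $a$ is a power series with nonnegative coefficients. Hence it holds for \eqref{biop} and for the other examples of \cite{BMP}, namely $(1-s)^\alpha$ with $\alpha<0$, and $\beta(1-s)^{-1/2}-\gamma(1+s)^{-1/2}$ with $\beta>\gamma\ge0$.

We also need the problem with prescribed frequency $\la$,
\begin{equation}\label{Pl}\tag{${\mathcal P}_\la$}
-{\rm div}(a(|\nabla u|^2)\nabla u)=|u|^{p-2}u-\la u\quad\text{in }\RN,\qquad u(x)\to0\quad\text{as }|x|\to+\infty.
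\end{equation}
For both problems, a {\em solution} is a distributional solution $u\in\cC^1(\RN)\setminus\{0\}$ such that $|\nabla u|<1$ and $a(|\nabla u|^2)|\nabla u|^2+|u|^p+|\la|u^2$ is integrable. The energy and the constraint are
\[
I(u)=\frac12\irn A(|\nabla u|^2)\,dx-\frac1p\|u\|_p^p,\qquad S_\rho=\{u\in\cD:\|u\|_2=\rho\},
\]
where $\cD$ is the set of $u\in H^1(\RN)$ with $\|\nabla u\|_\infty\le1$ and $A(|\nabla u|^2)\in L^1(\RN)$.

The main theorem of \cite{BMP} gives a nonnegative radial solution to \eqref{P} for every $\rho>0$ if $p<2+4/N$. For the operator \eqref{biop}, Mederski and Zeng have since treated $2+4/N\le p<2^*=\frac{2N}{N-2}$ in \cite{MZ1} and $p\ge2^*$ in \cite{MZ2}, with more general nonlinearities. They show that the least action solutions of \eqref{Pl}, $\la>0$, realize all masses above a threshold and none below it. They also exclude solutions of small mass and determine when $\inf_{S_\rho}I$ is attained. They point out that the uniqueness of least action solutions is unknown, and they ask whether other solutions exist below the threshold and whether there is a second solution above it; see open problems (1) and (3) in \cite{MZ2}.

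We address these questions for power nonlinearities. Solutions are always counted up to translations, and $Q$ denotes the positive radial solution in $H^1(\RN)$ of $-\Delta Q+Q=Q^{1+4/N}$. Our first result turns the existence theorem of \cite{BMP} into a classification.

\begin{theorem}\label{main}
Let $2<p\le2+\frac4N$. Put $\rho_*=0$ if $p<2+\frac4N$ and $\rho_*=a(0)^{N/4}\|Q\|_2$ if $p=2+\frac4N$. If $\rho>\rho_*$, then \eqref{P} has exactly one nonnegative solution. If $\rho\le\rho_*$, then \eqref{P} has no solution.
\end{theorem}

In the $L^2$-supercritical case we prove the following.

\begin{theorem}\label{super}
Let $p>2+\frac4N$. There exist $\rho_*>0$ and $\rho^*\in[\rho_*,+\infty]$, with $\rho^*=+\infty$ if and only if $p\le2^*$ or $N\le4$, such that the following statements hold.
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{s1} If $\rho\ge\rho_*$, then \eqref{P} has a positive radial solution. If $\rho<\rho_*$, then it has no nonnegative solution and no radial solution.
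\item\label{s2} If $\rho_*<\rho<\rho^*$, then \eqref{P} has at least two positive solutions. For all large $\rho$ it has exactly two nonnegative solutions if $\rho^*=+\infty$, and exactly one otherwise.
\item\label{s3} If $\rho<\rho_*$ and
\begin{equation}\label{range}
\min\Big\{\frac p2,\frac{N(p-2)}4\Big\}^{\frac{N+2}p}\le2,
\end{equation}
then \eqref{P} has no solution with $\la\ge0$. If $p\le2+\frac4{N-1}$, then \eqref{P} has a solution if and only if $\rho\ge\rho_*$.
\end{enumerate}
\end{theorem}

For \eqref{biop}, $\rho_*$ is the threshold of \cite{MZ1,MZ2}, so the existence statement in \eqref{s1} is due to Mederski and Zeng. For pure powers, part \eqref{s2} answers their problem (3). Parts \eqref{s1} and \eqref{s3} answer their problem (1) for positive solutions, for radial solutions and, under \eqref{range}, for all solutions. When $N=3$, condition \eqref{range} covers $p\le4$ and $p\ge15$.

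Next, energy ground states are unique for every exponent and every mass.

\begin{theorem}\label{ground}
Let $p>2$ and $\rho>0$. Problem \eqref{P} has at most one nonnegative solution $u$ with $I(u)\le0$. Such a solution exists if and only if $\inf_{S_\rho}I$ is attained, and then the minimizers are exactly the functions $\pm u(\cdot-y)$, $y\in\RN$.
\end{theorem}

All these results rest on a Born-Infeld counterpart of Kwong's theorem \cite{Kwong}, which needs no upper bound on $p$.

\begin{theorem}\label{uniq}
Let $p>2$. If $\la>0$, or if $\la=0$ and $p>2^*$, then \eqref{Pl} has exactly one nonnegative solution $W_\la$, and it is positive and radially decreasing. In all other cases \eqref{Pl} has no nonnegative solution.
\end{theorem}

For \eqref{biop}, existence is known \cite{A,BIM,BDD,MP}, and Luo \cite{Luo} recently proved uniqueness and nondegeneracy for $\la=0$. Earlier quasilinear uniqueness theorems include those of Pucci and Serrin \cite{PS}, for general operators under a condition of subcritical type on the nonlinearity, and of Serrin and Tang \cite{ST} for the $m$-Laplacian.

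We now describe the proofs. As in \cite{ST}, we use the monotonicity of $sf'(s)/f(s)$, where $f$ is the right-hand side of \eqref{Pl}. Comparing solutions at equal heights goes back to Peletier and Serrin \cite{PeS}, and a phase space proof of Kwong's theorem was given in \cite{CJ}. The new point is a choice of variables in which the operator enters only through the quotient in \eqref{a3} and the difference of two solutions solves a cooperative system. The resulting comparison principle applies to equal frequencies, to different frequencies, and to the outer part of a sign-changing radial solution. These three cases give, respectively, Theorem \ref{uniq}, the monotonicity of the mass, and the threshold for radial solutions. The variational framework is taken from \cite{BIM}, and the passage between action and energy from \cite{DST,MZ1}.

Two questions remain open. We do not count the positive solutions exactly for intermediate masses in the supercritical case. When \eqref{range} fails or $\la<0$ (which requires $p>2^*$), we do not exclude nonradial sign-changing solutions below $\rho_*$.

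Section \ref{prel} collects identities, symmetry and decay. Sections \ref{exi} and \ref{uni} deal with \eqref{Pl}. Theorems \ref{main} and \ref{ground} are proved in Section \ref{sub}, and Theorem \ref{super} in Section \ref{sup}.

\section{Preliminaries}\label{prel}

We write $n=N-1$, $a_0=a(0)$, $\delta_p=\frac{N(p-2)}{2p}$, $f(s)=|s|^{p-2}s-\la s$, $F(s)=\int_0^sf$, and
\[
\phi(t)=a(t^2)t,\qquad\Phi(t)=\tfrac12A(t^2),\qquad E(t)=t\phi(t)-\Phi(t).
\]
The map $\phi:(-1,1)\to\R$ is a diffeomorphism with $\phi'\ge a_0$, and
\begin{equation}\label{Phi}
\tfrac12a_0t^2<\Phi(t)<\tfrac12t\phi(t)\qquad\text{for }0<|t|<1.
\end{equation}
Since $E'=t\phi'$, the function $E$ maps $(0,1)$ diffeomorphically onto $(0,+\infty)$, and we may define $\Theta\in\cC^1(0,+\infty)$ by
\[
\Theta(E(t))=\frac{\Phi(t)}{t\phi(t)}.
\]
By \eqref{a3}, $\Theta$ is nonincreasing. Moreover $0<\Theta<\frac12=\Theta(0^+)$, so that, for $k>0$,
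\begin{equation}\label{rigid}
\Theta(k\eta)=\Theta(\eta)\ \text{ for all small }\eta>0\quad\Longrightarrow\quad k=1.
\end{equation}
We set
\[
\Psi(u)=\irn\Phi(|\nabla u|)\,dx,\quad T(u)=\irn|\nabla u|\phi(|\nabla u|)\,dx,\quad M(u)=\|u\|_2^2,\quad P(u)=\|u\|_p^p
\]
and $I_\la=I+\frac\la2M$, where $\la M$ is read as $0$ if $\la=0$. Comparison with a cone gives
\begin{equation}\label{cone}
\|u\|_\infty^{N+s}\le C_s\|u\|_s^s\qquad\text{if }\|\nabla u\|_\infty\le1,\ s\ge1.
\end{equation}
We also use the sharp inequality of Weinstein \cite{Wein}, in which $Q$ gives equality:
\begin{equation}\label{GN}
\irn|u|^{2+4/N}dx\le\frac{N+2}N\Big(\frac{\|u\|_2}{\|Q\|_2}\Big)^{4/N}\|\nabla u\|_2^2,\qquad u\in H^1(\RN).
\end{equation}

\begin{lemma}\label{ident}
If $u$ solves \eqref{Pl} and $u^\pm=\max\{\pm u,0\}$, then
\begin{gather}
T(u^\pm)+\la M(u^\pm)=P(u^\pm),\qquad NI_\la(u)=T(u),\label{NP}\\
\Big(\frac12-\frac1p\Big)\la M(u)=\Big(\frac1p+\frac1N\Big)T(u)-\Psi(u),\qquad T(u)<\delta_pP(u).\label{NP2}
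\end{gather}
In particular, $\la>0$ if $p\le2^*$.
\end{lemma}

\begin{proof}
The equation is locally uniformly elliptic, so $u\in W^{2,2}_{loc}$ by difference quotients. Test it with $(u^\pm-\eps)^+$ and with $\chi(x/L)\,x\cdot\nabla u$, where $\chi$ is a standard cut-off. Letting $\eps\to0$ and $L\to+\infty$ gives \eqref{NP}. The rest follows from \eqref{NP} and $\Psi(u)<T(u)/2$.
\end{proof}

\begin{lemma}\label{symm}
If $u\ge0$ solves \eqref{Pl}, then $\la\ge0$, $u>0$, and $u$ is radially nonincreasing about some point.
\end{lemma}

\begin{proof}
The strong maximum principle gives $u>0$. If $\la<0$, testing with $\chi^2(x/L)/u$ and using $a(s)\le a(\frac12)+2sa(s)$ yields $|\la|L^N\le CL^{-2}(L^N+T(u))$, which fails for large $L$.

For the symmetry we use moving planes in integral form, as in \cite{T}. The function $V=((p-1)u^{p-2}-\la)^+$ lies in $L^{N/2}$: it has compact support if $\la>0$, while $\la=0$ forces $p>2^*$, that is, $N(p-2)/2>p$. Let $u^t$ be the reflection of $u$ in $\{x_1=t\}$, and let $h_t=(u-u^t)^+$ in $\{x_1>t\}$ and $h_t=0$ elsewhere. We have $\langle a(|x|^2)x-a(|y|^2)y,x-y\rangle\ge a_0|x-y|^2$. Testing with $(h_t-\eps)^+$ and letting $\eps\to0$, we therefore get
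\[
a_0\|\nabla h_t\|_2^2\le\irn Vh_t^2\,dx\le C\|V\|_{L^{N/2}(\{h_t>0\})}\|\nabla h_t\|_2^2.
\]
So $h_t=0$ on a maximal half-line $[t_0,+\infty)$, and $t_0$ is finite because $u$ decays. If $u\not\equiv u^{t_0}$, then $u<u^{t_0}$ in $\{x_1>t_0\}$ by the strong maximum principle. In that case $\|V\|_{L^{N/2}(\{h_t>0\})}\to0$ as $t\to t_0$, against maximality. Thus in every direction $u$ is symmetric about a hyperplane and nonincreasing away from it, and the claim follows.
\end{proof}

For a radial solution $u=u(r)$ put $w=-\phi(u')$, $q=r^nw$ and $H=E(u')+F(u)$. Then $u\in\cC^2$ and
\begin{equation}\label{ode}
q'=r^nf(u),\qquad H'=-\frac nr\,|u'w|.
\end{equation}

\begin{lemma}\label{tail}
Let $u$ be a radial solution of \eqref{Pl}. Then $\la\ge0$ and $u'$ has a last zero $R\ge0$, with $R=0$ if and only if $u$ has constant sign. Replacing $u$ by $-u$ if necessary, we have $u>0>u'$ on $(R,+\infty)$, $F(u(R))>0$ and $f(u(R))>0$. As $r\to+\infty$, we have $u'\to0$ and
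\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{t1} if $\la>0$, then $-u'/u$ stays between two positive constants and $E(u')/u^2\to\la/2$;
\item\label{t2} if $\la=0$, then $u\sim cr^{2-N}$ and $u'\sim-(N-2)cr^{1-N}$ for some $c>0$.
\end{enumerate}
\end{lemma}

We call this positive decreasing function on $[R,+\infty)$ the {\em tail} of $u$.

\begin{proof}
The function $H$ is nonincreasing and $r^nH$ is integrable, so $H\to0$ and $u'\to0$. Also $H>0$, by uniqueness for the Cauchy problem.

Suppose that $\la<0$ and let $G=r^NH-\frac n2uq$. For large $r$,
\[
G'=r^n\Big(NE(u')-\frac n2|u'w|+NF(u)-\frac n2uf(u)\Big)\ge0,
\]
and $|uw|\le CH$, so $0<G\le2r^NH$. This contradicts the integrability of $r^nH$.

At a zero of $u'$ we have $F(u)=H>0$. For $\la>0$ this excludes large zeros. If $\la=0$, then $p>2^*$, and $u(r_0)=0$ implies
\[
a_0\int_{|x|>r_0}|\nabla u|^2dx\le\int_{|x|>r_0}|u|^pdx\le C\Big(\int_{|x|>r_0}|\nabla u|^2dx\Big)^{2^*/2},
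\]
which is impossible for large $r_0$. So $q$ is eventually strictly monotone. In both cases $R$ exists, the stated signs follow, and $R$ is a strict local maximum point. By Lemma \ref{symm}, $R=0$ if $u$ has constant sign. The converse is clear.

\eqref{t1} For large $r$ we have $C|u'|^2\ge E(u')>-F(u)\ge\la u^2/4$. Hence $u(s)\le u(r)e^{-c(s-r)}$ for $s\ge r$. Thus $q$ has a limit, which must be $0$, and $w(r)\le\la r^{-n}\int_r^\infty s^nu\,ds\le Cu(r)$. Now \eqref{ode} gives $H=O(u^2/r)$.

\eqref{t2} Since the tail decreases and $u\in L^p$, we have $u=O(r^{-\gamma})$ with $\gamma=\frac Np>\frac2{p-2}$. As long as $(p-1)\gamma<N$, integrating \eqref{ode} twice improves $\gamma$ to $(p-1)\gamma-2$, which multiplies $\gamma-\frac2{p-2}$ by $p-1$. After finitely many steps, lowering $\gamma$ slightly if equality occurs, we reach $(p-1)\gamma>N$. Then $q$ increases to a finite positive limit.
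\end{proof}

\section{Problem \eqref{Pl}: existence}\label{exi}

Here we adapt the minimization of \cite{BIM} to a general $a$. For $x,z>0$ and $y\ge0$ let
\[
\Lambda(x,y,z)=\max_{t>0}\Big(xt^N+\frac y2t^{N+2}-\frac zpt^{N+p}\Big).
\]
The maximum point is the only critical point and it is nondegenerate. So $\Lambda$ is smooth, and $\nabla\Lambda=(1,\frac12,-\frac1p)$ wherever the maximum point is $t=1$. For $u\in\cD\setminus\{0\}$ and $\la\ge0$ put $t\star u=tu(\cdot/t)\in\cD$ and
\[
\Lambda_\la(u)=\max_{t>0}I_\la(t\star u)=\Lambda(\Psi(u),\la M(u),P(u)).
\]
The maximum is at $t=1$ exactly when $u$ belongs to
\[
\cM_\la=\{u\in\cD\setminus\{0\}:\cN_\la(u)=0\},\qquad\cN_\la=N\Psi+\frac{N+2}2\la M-\frac{N+p}pP.
\]
For $\la>0$ we define the nondecreasing function
\[
d(\la)=\inf_{\cD\setminus\{0\}}\Lambda_\la=\inf_{\cM_\la}I_\la.
\]
On $\cM_\la$ we have, with $c=c(N,p)>0$,
\begin{equation}\label{onM}
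I_\la(u)=\frac p{N+p}\Psi(u)+\frac{p-2}{2(N+p)}\la M(u)\ge cP(u),\qquad\|u\|_\infty^{p-2}\ge c\la.
\end{equation}

\begin{proposition}\label{exist}
Let $\la>0$. Then $I_\la$ has a nonnegative radially nonincreasing minimizer on $\cM_\la$, and every such minimizer solves \eqref{Pl}.
\end{proposition}

\begin{proof}
By the P\'olya-Szeg\H o inequality there is a minimizing sequence $\{u_j\}\subset\cM_\la$ of nonnegative radially nonincreasing functions. By \eqref{onM} it is bounded in $H^1$. The $u_j$ are $1$-Lipschitz and $u_j\le Cr^{-N/2}$, so a subsequence converges weakly in $H^1$, uniformly and in $L^p$ to some $u$. Moreover $u\ne0$, by \eqref{onM}. Since $\Psi$ is weakly lower semicontinuous,
\begin{equation}\label{lsc}
I_\la(t\star u)\le\liminf_jI_\la(t\star u_j)\le d(\la)\qquad\text{for all }t>0.
\end{equation}
Hence some $t\star u$ is a minimizer.

Now let $u\in\cM_\la$ be a minimizer as in the statement, $v\in\cD$ and $v^s=u+s(v-u)$. By convexity, for small $s\ge0$,
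\[
d(\la)\le\Lambda\big((1-s)\Psi(u)+s\Psi(v),\la M(v^s),P(v^s)\big),
\]
with equality at $s=0$. Differentiating, we find $\Psi(v)-\Psi(u)\ge\irn f(u)(v-u)\,dx$. Set $w(r)=r^{-n}\int_0^rs^nf(u)\,ds$. Choose $v$ radial, with $v=u$ for $r\ge L$ and $v'=-\phi^{-1}(w)$ for $r<L$. An integration by parts gives
\[
\int_0^Lr^n\big(\Phi(v')+wv'\big)\,dr\ge\int_0^Lr^n\big(\Phi(u')+wu'\big)\,dr.
\]
But $-\phi^{-1}(w)$ is the only minimum point of $t\mapsto\Phi(t)+wt$ on $[-1,1]$. Thus $u'=-\phi^{-1}(w)$, so $u\in\cC^1$, $|u'|<1$ and the equation holds. Testing it with $(u-\eps)^+$ shows that $T(u)<+\infty$.
\end{proof}

\section{Problem \eqref{Pl}: uniqueness and comparison}\label{uni}

Let $u$ be a tail. For $r>R$ write $E=E(u')$, $\theta=\Theta(E)$ and
\[
X=\frac{r|u'|}u,\qquad Y=\frac{rf(u)}w,\qquad Z=\frac{rE}{uw}=(1-\theta)X,\qquad U=\frac{uf(u)}E=\frac YZ.
\]
A dot denotes the derivative with respect to $-\log u$, which increases with $r$. We have $\dot r/r=1/X$, $rw'/w=Y-n$ and $E'=|u'|w'$. Therefore
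\begin{equation}\label{sys}
\frac{\dot E}E=U-\frac nZ,\qquad\dot Z=Z+1-\theta(N-UZ).
\end{equation}
Let $(R,R')$ be the interval on which $f(u)>0$; thus $R'=+\infty$ if $\la=0$. On it we also have
\begin{equation}\label{sys2}
rY'=-Y\big((J-1)X+Y-N\big),\qquad-\frac{\dot U}U=D:=U-\frac nZ+J,
\end{equation}
where
\[
J=1+\frac{uf'(u)}{f(u)}=p+\frac{(p-2)\la}{u^{p-2}-\la}
\]
is a nonincreasing function of $u$.

As $r\to R$, we have $Z\to0$ and $U\to+\infty$. Moreover $Y\to N$ if $R=0$, and $Y\to+\infty$ if $R>0$. By Lemma \ref{tail}, $U\to0$ as $r\to R'$, and
\begin{equation}\label{Zinf}
\lim_{r\to+\infty}Z=+\infty\ \text{ if }\la>0,\qquad\lim_{r\to+\infty}Z=\frac{N-2}2\ \text{ if }\la=0.
\end{equation}

\begin{lemma}\label{shape}
On $(R,R')$ we have $\dot Z>0$, $\dot Y<0$ and $D>0$. In particular, if $R=0$, then $Y<N$ on $(0,+\infty)$.
\end{lemma}

\begin{proof}
By \eqref{sys}, $\dot Z>0$ near $R$.

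{\em Step 1: if $r_0<R'$ and $\dot Z>0$ on $(R,r_0)$, then $\dot Y<0$ and $\dot U<0$ on $(R,r_0]$.}
We have $X'>0$ on $(R,r_0)$. This is obvious where $w'\ge0$. Where $w'<0$ it follows from $X=Z/(1-\theta)$ and $\theta'\ge0$. Let $B=(J-1)X+Y-N$. Since $rq'=Yq$, \eqref{sys2} gives
\[
(qB)'=q\big((J-1)X\big)'>0.
\]
Also $qB\to R^Nf(u(R))\ge0$ as $r\to R$. Hence $B>0$ on $(R,r_0]$, and the claim follows from \eqref{sys2} and $U=Y/Z$.

{\em Step 2: $\dot Z$ has no zero in $(R,R')$.}
Suppose that $r_0$ is the first zero, and mark values at $r_0$ by the index $0$. Then $Z_0+1=\theta_0(N-Y_0)$, so $Y_0<N$ and $Z_0<\frac{N-2}2$. By \eqref{sys2}, $Y<N$ for all $r\ge r_0$.

By Step 1, the arc $R<r\le r_0$ is a graph $Z=\zeta(U)$, $U\ge U_0$, with $\zeta'\le0$ and $\zeta'(U_0)=0$. Extend $\zeta$ to a $\cC^1$ function on $\R$ by the constant $Z_0$, and let $\Delta=Z-\zeta(U)$. We claim that
\begin{equation}\label{trap}
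\dot\Delta\le C|\Delta|\qquad\text{on each compact interval }[r_0,r_1].
\end{equation}

Consider first a point where $U>U_0$. There is an earlier point in $(R,r_0)$ with the same value of $U$; mark values there by a bar. Since $u<\bar u$ and $f(u)>0$, we have $J\ge\bar J$ and $E=uf(u)/U<\bar E$, whence $\theta\ge\bar\theta$. Using $UZ<N$ and $\zeta'\le0$, we obtain
\[
\dot\Delta\le Z+1-\bar\theta(N-UZ)+\zeta'(U)U\Big(U-\frac nZ+\bar J\Big).
\]
The right-hand side vanishes when $Z$ is replaced by $\bar Z=\zeta(U)$, so it is at most $C|\Delta|$.

Consider next a point where $U\le U_0$, so that $\Delta=Z-Z_0$. Since $(E/\phi)'=\phi'\Phi/\phi^2>0$ on $(0,1)$, $\theta$ is a nonincreasing $\cC^1$ function of $E/w$. Moreover
\[
\frac Ew=\frac{Zu}r\le\frac{E_0}{w_0}+\frac{u_0}{r_0}|\Delta|.
\]
Hence $\theta\ge\theta_0-C|\Delta|$, and $\dot\Delta\le Z+1-\theta(N-U_0Z)\le C|\Delta|$.

This proves \eqref{trap}. As $\Delta(r_0)=0$, Gronwall's lemma gives $Z\le\zeta(U)\le Z_0$ for all $r\ge r_0$, contrary to \eqref{Zinf}.
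\end{proof}

In the next two propositions, $u_1$ is a positive radial solution with frequency $\la_1$, so that $R_1=0$, and $u_2\ne u_1$ is a tail on $[R_2,+\infty)$ with frequency $\la_2$. We allow two cases:
\begin{itemize}
\item $0<\la_1\le\la_2$, and then we put $\sigma=1$ and $b_i=\la_i^{1/(p-2)}$;
\item $\la_1=\la_2=0$, and then we put $\sigma=0$ and $b_i=1$.
\end{itemize}
Let $v_i=u_i/b_i$, $\alpha_i=v_i(R_i)$, $\eta_i=E_i/b_i^p$ and $g(v)=v^{p-1}-\sigma v$. Then
\[
U_i=\frac{v_ig(v_i)}{\eta_i},\qquad\theta_i=\Theta(b_i^p\eta_i),
\]
and $J_i$ is the same function of $v_i$ for $i=1,2$.

\begin{proposition}\label{comp}
We have $\alpha_2\le\alpha_1$. If $\eta_i$ is regarded as a function of the height $v=v_i$, then $\eta_2(v)<\eta_1(v)$ for all $v\in(0,\alpha_2)\setminus\{\sigma\}$.
\end{proposition}

\begin{proof}
{\em Step 1: a cooperative system.}
In the {\em upper region} $v_i>\sigma$, Lemma \ref{shape} lets us use $s=-\log U\in\R$ as the independent variable for both solutions. Put $x=\log(v_2/v_1)$ and $z=Z_2-Z_1$, at equal values of $s$. Since $\eta_i=e^sv_ig(v_i)$, $x$ has the sign of $\eta_2-\eta_1$. By monotonicity,
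\begin{equation}\label{diff}
J_1-J_2=jx,\qquad\theta_1-\theta_2=\vartheta x+\big[\Theta(b_1^p\eta_2)-\Theta(b_2^p\eta_2)\big],
\end{equation}
where $j$, $\vartheta$ and the bracket are continuous and nonnegative. From $d\log v_i/ds=-1/D_i$, $dZ_i/ds=\dot Z_i/D_i$ and \eqref{sys} we get
\begin{equation}\label{up}
\frac{dx}{ds}=\frac1{D_1D_2}\Big(\frac{nz}{Z_1Z_2}-jx\Big),\qquad
\frac{dz}{ds}=c\,z+\frac{(\theta_1-\theta_2)(N-Y_1)}{D_2}+\frac{\dot Z_1\,jx}{D_1D_2},
\end{equation}
where
\[
c=\frac{1+\theta_2U}{D_2}-\frac{n\dot Z_1}{(Z_1D_1)(Z_2D_2)}.
\]

If $\sigma=1$ there is also a {\em lower region} $v_i\le1$. There we compare at equal values of $v$ and put $x=\log(\eta_2/\eta_1)$, $z=Z_2-Z_1$. By \eqref{sys},
\begin{equation}\label{low}
\begin{aligned}
\dot x&=U_2-U_1+\frac{nz}{Z_1Z_2},\\
\dot z&=(1+\theta_2U_2)z+\theta_2Z_1(U_2-U_1)+(\theta_1-\theta_2)(N-Y_1).
\end{aligned}
\end{equation}
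Here $U_2-U_1=v|g(v)|(\eta_1^{-1}-\eta_2^{-1})$ is a nonnegative multiple of $x$, and $\theta_1-\theta_2$ again has the form \eqref{diff}.

By Lemma \ref{shape}, both systems are of the type
\[
x'=c_{11}x+c_{12}z,\qquad z'=c_{21}x+c_{22}z+c_0,
\]
with continuous coefficients, $c_{12}>0$ and $c_{21},c_0\ge0$. So the quadrant $\{x\ge0,\,z\ge0\}$ is forward invariant. For $\sigma=1$ it is also preserved in the passage from the upper to the lower region, since $\eta_i$ and $Z_i$ tend to their values at $v=1$ as $s\to+\infty$.

{\em Step 2: $(x,z)$ never lies in the quadrant.}
Suppose that it does, and hence does so from some time on.

If $\sigma=1$, then eventually $x\ge0$ and $\dot x\ge0$, while $x\to0$ by Lemma \ref{tail}\,\eqref{t1}. So $x=0$ eventually. Then \eqref{low} gives first $z=0$ and next $\theta_1=\theta_2$. By \eqref{rigid}, $b_1=b_2$.

If $\sigma=0$, then $j=0$. As $s\to+\infty$, \eqref{Zinf} and \eqref{sys} give $z\to0$, $\dot Z_1\to0$ and $D_i\to p-\frac{2n}{N-2}>0$. Hence eventually $c>0$ and $dz/ds\ge0$, which forces $z=0$. Then \eqref{up} shows that $x$ is constant and $\theta_1=\theta_2$. As $\eta_2=e^{px}\eta_1$, \eqref{rigid} yields $x=0$.

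In both cases $u_1$ and $u_2$ solve the same equation and, at small heights, have the same values of $u'$ and of $r=Zuw/E$. Thus $u_1=u_2$, a contradiction.

{\em Step 3: conclusion.}
By Step 2, $z<0$ wherever $x\ge0$. In particular $x$ has negative derivative at each of its zeros. Suppose that $x(s_0)\ge0$ at a point of the upper region. Then
\[
x\ge0,\qquad z<0,\qquad\frac{dz}{ds}\ge cz\qquad\text{on }(-\infty,s_0].
\]
Let $s\to-\infty$. If $R_2>0$, then $Uz=Y_2-Y_1\to+\infty$, a contradiction. If $R_2=0$, then
\[
Z_iD_i=Y_i-n+J_iZ_i\to1,\qquad\frac U{D_2}\to N,\qquad\dot Z_1\to1,\qquad\theta_2\to\frac12.
\]
So $c\to1-N/2<0$, and $z$ is negative and increasing near $-\infty$. This contradicts $z\to0$.

Hence $x<0$ in the upper region. It follows that $\alpha_2\le\alpha_1$, and that $v_2$ reaches each height $v\in(\sigma,\alpha_2)$ at a smaller value of $s$ than $v_1$ does. This means that $\eta_2(v)<\eta_1(v)$. If $\sigma=1$, the lower region starts with $x\le0$, and so $x<0$ for all $v<1$.
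\end{proof}

We now turn this pointwise comparison into an inequality between integrals.

\begin{proposition}\label{ratio}
Assume in addition that $N\ge5$ if $\sigma=0$. Then $C_2<C_1$, where
\[
C_i=\frac{\int_{R_i}^\infty v_i^p\,r^ndr}{\int_{R_i}^\infty v_i^2\,r^ndr}.
\]
\end{proposition}

\begin{proof}
All quantities are regarded as functions of the height $v$. Let $\omega_i=b_i^{-p}|u_i'|w_i=\eta_i/(1-\theta_i)$. The function $E/(1-\Theta(E))=t\phi(t)$ is strictly increasing in $E$. So, for $v\in(0,\alpha_2)\setminus\{\sigma\}$, Proposition \ref{comp} gives
\[
\omega_2\le\frac{\eta_2}{1-\Theta(b_1^p\eta_2)}<\omega_1.
\]
Multiply $q_i$ by a constant so that $q_i(\sigma)=1$; for $\sigma=0$ this value is a limit, see Lemma \ref{tail}\,\eqref{t2}. The measure $r^ndr$ becomes a constant multiple of $d\nu_i=(q_i/\omega_i)\,dv$, and \eqref{ode} becomes $dq_i=-g\,d\nu_i$. Hence $m=q_2/q_1$ satisfies
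\[
m'=-mg\Big(\frac1{\omega_2}-\frac1{\omega_1}\Big),\qquad d\nu_2=m\,d\nu_1-\frac{q_1m'}g\,dv.
\]
In particular $m'>0$ on $(0,\sigma)$, $m'<0$ on $(\sigma,\alpha_2)$, and $0<m\le1$.

Put $k(v)=v^p-C_1v^2$ and $K(v)=\int_v^{\alpha_1}k\,d\nu_1$. Then $K(0)=K(\alpha_1)=0$ and $K>0$ in between. If $\alpha_2<\alpha_1$, then $m(\alpha_2)=0$. So $Km$ always vanishes at both ends of $(0,\alpha_2)$, and an integration by parts gives
\begin{equation}\label{parts}
\int_0^{\alpha_2}k\,d\nu_2=\int_0^{\alpha_2}(K-Gq_1)\,m'\,dv,\qquad G=\frac kg=v\Big(1-\frac{C_1-\sigma}{v^{p-2}-\sigma}\Big).
\end{equation}
By \eqref{NP}, $C_1>\sigma$. Let $\bar v=C_1^{1/(p-2)}$. On $(\sigma,\bar v]$ we have $G\le0<K$. On $[\bar v,\alpha_1)$ the function $G$ increases, so
\[
(K-Gq_1)(v)=\int_v^{\alpha_1}\big(G(t)-G(v)\big)g(t)\,d\nu_1(t)>0.
\]
If $\sigma=1$, then $G$ increases on $(0,1)$ and $q_1(0)=0$, so for $v<1$
\[
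(K-Gq_1)(v)=\int_0^v\big(G(t)-G(v)\big)|g(t)|\,d\nu_1(t)<0.
\]
Thus $K-Gq_1$ and $m'$ have opposite signs. The integral in \eqref{parts} is therefore negative, which means that $C_2<C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Nonexistence, positivity and symmetry follow from Lemmas \ref{ident}--\ref{tail}. If two different positive radial solutions had the same frequency, Proposition \ref{comp} would apply to them in either order, which is absurd. For $\la>0$, existence is given by Proposition \ref{exist}, which also shows that
\begin{equation}\label{dT}
W_\la\in\cM_\la,\qquad d(\la)=I_\la(W_\la)=T(W_\la)/N.
\end{equation}

Let $\la\to0^+$. By \eqref{dT}, \eqref{onM} and \eqref{cone}, the quantities $T(W_\la)$, $P(W_\la)$ and $W_\la(0)$ stay bounded. By \eqref{ode} and Fatou's lemma, every sequence of the $W_\la$ has a subsequence converging in $\cC^1_{loc}$ either to $0$ or to a nonnegative solution of zero frequency. Since $H$ is nonincreasing,
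\begin{equation}\label{grad}
E(W_\la')\le F(W_\la(0))-\min F.
\end{equation}
So if the limit is $0$, then $\|\nabla W_\la\|_\infty\to0$ and $\Psi(W_\la)/T(W_\la)\to\frac12$. For $p>2^*$ this contradicts \eqref{NP2}, because $\frac1p+\frac1N<\frac12$. Hence $W_0$ exists.
\end{proof}

The last argument also shows that, as $\la\to0^+$,
\begin{equation}\label{limit}
\|W_\la\|_\infty+\|\nabla W_\la\|_\infty\to0\ \text{ if }p\le2^*,\qquad W_\la\to W_0\text{ in }\cC^1_{loc}\ \text{ if }p>2^*.
\end{equation}

\section{Born-Infeld problem \eqref{P} in the $L^2$-subcritical and critical cases}\label{sub}

By Theorem \ref{uniq}, the nonnegative solutions of \eqref{P} are the functions $W_\la$ of mass $\rho^2$. We therefore study
\[
\mu(\la)=\|W_\la\|_2^2,\qquad\rho_*=\inf_{\la>0}\|W_\la\|_2.
\]
The two lemmas of this section hold for every $p>2$.

\begin{lemma}\label{mass}
The function $\mu$ is continuous on $(0,+\infty)$, $d'=\mu/2$, and $\mu(\la)\to+\infty$ as $\la\to+\infty$. The set $\cJ=\{\la>0:I(W_\la)\le0\}$ is either $(0,+\infty)$ or a half-line $[\la_e,+\infty)$ with $\la_e>0$, and $\mu$ is strictly increasing on $\cJ$.
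\end{lemma}

\begin{proof}
Let $\la_j\to\la>0$. Then $\limsup_jd(\la_j)\le\lim_j\Lambda_{\la_j}(W_\la)=d(\la)$. As in Proposition \ref{exist}, a subsequence of $u_j=W_{\la_j}$ has a limit $u\ne0$ satisfying \eqref{lsc}, and we may assume that $\Psi(u_j)$ and $M(u_j)$ converge. At the maximizing $t$, \eqref{lsc} is an equality, so their limits are $\Psi(u)$ and $M(u)$. Hence $u$ is a minimizer on $\cM_\la$, that is, $u=W_\la$. Thus $\Psi(W_\la)$, $M(W_\la)$ and $P(W_\la)$ are continuous in $\la$. Locally uniformly,
\[
d(\la')\le\Lambda_{\la'}(W_\la)=d(\la)+\tfrac12(\la'-\la)\mu(\la)+O(|\la'-\la|^2).
\]
Exchanging $\la$ and $\la'$, we get $d'=\mu/2$. The limit at infinity follows from $W_\la(0)^{p-2}>\la$ and \eqref{cone}.

By \eqref{NP} and Proposition \ref{ratio}, the function
\[
\frac{T(W_\la)}{\la\mu(\la)}=\frac{P(W_\la)}{\la\mu(\la)}-1
\]
is strictly decreasing. In view of \eqref{dT}, $\Gamma=\la d'/d$ is strictly increasing. Moreover
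\begin{equation}\label{Gamma}
I(W_\la)=(1-\Gamma)\,d=-\la^2(d/\la)'.
\end{equation}
So $\cJ=\{\Gamma\ge1\}$, and this set is not empty because $d/\la\to+\infty$. On $\cJ$ both factors of $\mu=2\Gamma\cdot(d/\la)$ are positive and increasing.
\end{proof}

The next lemma combines this monotonicity with an observation from \cite{MZ1}: a function of nonpositive energy lies on some $\cM_\tau$.

\begin{lemma}\label{neg}
Let $v\in S_\rho$ and $I(v)\le0$. Then $\mu(\la)=\rho^2$ for a unique $\la\in\cJ$; in particular $\rho\ge\rho_*$. Moreover $I(W_\la)\le I(v)$, and equality implies that $v$ minimizes $I_\la$ on $\cM_\la$.
\end{lemma}

\begin{proof}
Since $\cN_0(v)=NI(v)-P(v)<0$, there is $\tau>0$ with $v\in\cM_\tau$. Put $B(t)=d(t)-t\rho^2/2$, so that $B(\tau)\le I(v)\le0$. By Lemma \ref{mass}, $B$ is strictly convex on $\cJ$ and $B'(t)\to+\infty$ as $t\to+\infty$.

If $\cJ=(0,+\infty)$, then $B(0^+)\ge0\ge B(\tau)$, so $B'\le0$ somewhere in $\cJ$. If $\cJ=[\la_e,+\infty)$, then by \eqref{Gamma} $B(t)/t$ has a strict global minimum at $\la_e$. Hence $B'(\la_e)=B(\la_e)/\la_e\le0$, and also $B(\la_e)<B(\tau)$ if $\tau<\la_e$. In either case $B'$ has a unique zero $\la\in\cJ$, and
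\[
I(W_\la)=B(\la)\le B(\tau)\le I(v).
\]
The first inequality is strict unless $\tau=\la$, which gives the last assertion.
\end{proof}

For a Lipschitz function $u\in H^1(\RN)$ let $s*u=e^{Ns/2}u(e^s\cdot)$. This preserves the mass. As $s\to-\infty$ we have $s*u\in\cD$ and
\begin{equation}\label{spread}
I(s*u)=\Big(\frac{a_0}2+o(1)\Big)e^{2s}\|\nabla u\|_2^2-\frac1pe^{p\delta_ps}P(u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ground}]
A solution of zero frequency has $I=T/N>0$. So the nonnegative solutions with $I\le0$ are the $W_\la$ with $\la\in\cJ$, and by Lemma \ref{mass} they have distinct masses. By \eqref{spread}, $\inf_{S_\rho}I\le0$. Lemma \ref{neg} now shows that the infimum is attained if and only if $\rho^2=\mu(\la)$ for some $\la\in\cJ$, and that $W_\la$ is then a minimizer.

Let $v$ be any minimizer. Its symmetric decreasing rearrangement $|v|^*$ is also a minimizer, so $|v|^*=W_\la$ by Lemma \ref{neg}, Proposition \ref{exist} and Theorem \ref{uniq}. Moreover $\Psi(|v|)=\Psi(W_\la)$. The P\'olya-Szeg\H o inequality applies separately to the convex functions $a_0t^2/2$ and $\Phi(t)-a_0t^2/2$, so $\|\nabla|v|\|_2=\|\nabla W_\la\|_2$. By the theorem of Brothers and Ziemer \cite{BZ}, this equality forces $|v|$ to be a translate of $|v|^*$ whenever the critical set of $|v|^*$ has measure zero. That is the case here. Since $W_\la>0$, we conclude that $v=\pm W_\la(\cdot-y)$.
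\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $p\delta_p\le2$. By Lemma \ref{ident}, every solution $u$ has $\la>0$ and
\begin{equation}\label{subneg}
\frac{a_0}2\|\nabla u\|_2^2<\Psi(u)<\frac12T(u)<\frac1pP(u).
\end{equation}
Thus $\cJ=(0,+\infty)$, and $\mu$ is an increasing bijection of $(0,+\infty)$ onto $(\rho_*^2,+\infty)$. It remains to identify $\rho_*$.

If $p<2+4/N$, then by \eqref{spread} every $S_\rho$ contains a function of negative energy, so $\rho_*=0$ by Lemma \ref{neg}. Let $p=2+4/N$. The same argument, with $u=\rho Q/\|Q\|_2$, works for all $\rho>a_0^{N/4}\|Q\|_2$. On the other hand, \eqref{subneg} and \eqref{GN} give $\|u\|_2>a_0^{N/4}\|Q\|_2$ for every solution $u$.
\end{proof}

\section{Born-Infeld problem \eqref{P} in the $L^2$-supercritical case}\label{sup}

From now on $p>2+4/N$. We first look at small frequencies.

\begin{lemma}\label{small}
If $p>2^*$ and $N\ge5$, then $\mu(\la)\to\|W_0\|_2^2<+\infty$ as $\la\to0^+$. In all other cases there is no nonnegative solution of zero frequency in $L^2$, $\mu(\la)\to+\infty$ as $\la\to0^+$, and $\mu$ is strictly decreasing near $0$.
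\end{lemma}

\begin{proof}
By \eqref{NP} and \eqref{GN},
\[
a_0\le C\|W_\la\|_\infty^{p-2-4/N}\mu(\la)^{2/N}.
\]
So, for $p\le2^*$, \eqref{limit} gives $\mu(\la)\to+\infty$. Let $p>2^*$. By Lemma \ref{tail}\,\eqref{t2}, $W_0\in L^2$ if and only if $N\ge5$, and for $N\le4$ Fatou's lemma gives $\mu(\la)\to+\infty$. The iteration in the proof of Lemma \ref{tail}\,\eqref{t2} uses only $f(u)\le u^{p-1}$ and bounds in $L^p\cap L^\infty$. It therefore gives $W_\la\le C(1+r)^{2-N}$ uniformly for small $\la$, and for $N\ge5$ we conclude by dominated convergence.

We turn to the monotonicity. Let $\la$ be small, $u=W_\la$ and $\rho^2=\mu(\la)$. We construct a curve $v^s\in S_\rho$ with $v^0=u$, along which $\Psi$ and $P$ are $\cC^2$, such that $j(s)=I(v^s)$ satisfies $j'(0)=0$ and $j''(0)<0$.

If $p\le2^*$, take $v^s=s*u$. Then $j'(0)=0$ by \eqref{NP}. With $\mathcal L=\frac{N+2}2\,t\frac d{dt}-N$,
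\[
j''(0)=j''(0)-p\delta_pj'(0)=\irn\big[(\mathcal L-p\delta_p)\mathcal L\Phi\big](|\nabla u|)\,dx.
\]
The function in brackets equals $(2-p\delta_p+o(1))a_0t^2$ as $t\to0$. So $j''(0)<0$ by \eqref{limit}.

If $p>2^*$ and $N\le4$, consider for radial $h$ the quadratic form
\[
\mathcal B_\la(h)=\irn\big(\phi'(W_\la')|h'|^2+\la h^2-(p-1)W_\la^{p-2}h^2\big)\,dx.
\]
By \eqref{ode}, the positive function $h_0=W_0-rW_0'=O(r^{2-N})$ satisfies
\[
-{\rm div}(\phi'(W_0')\nabla h_0)-(p-1)W_0^{p-2}h_0=-pW_0^{p-1}.
\]
Hence, for a radial cut-off $\chi_L=\chi(\cdot/L)$,
\[
\mathcal B_0(\chi_Lh_0)=O(L^{2-N})-p\irn W_0^{p-1}h_0\chi_L^2\,dx.
\]
Fix $L$ such that this is negative, and put $\varphi=\chi_Lh_0$ and $v^s=\rho(u+s\varphi)/\|u+s\varphi\|_2$. Then $j'(0)=0$ and $j''(0)=\mathcal B_\la(\varphi-\eps u)$, where $\eps=\rho^{-2}\irn u\varphi\,dx\to0$ as $\la\to0^+$. The quantities $T(u)$, $\la M(u)$ and $P(u)$ stay bounded, and so does $\|\phi'(u')\|_\infty$, by \eqref{grad}. Therefore $j''(0)\to\mathcal B_0(\varphi)<0$.

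In both cases, define $\tau(s)$ by $v^s\in\cM_{\tau(s)}$. Then $\tau(s)\to\la$ as $s\to0$, and for small $s\ne0$
\[
d(\tau(s))-\tfrac12\tau(s)\rho^2\le I(v^s)<I(u)=d(\la)-\tfrac12\la\rho^2.
\]
So no small $\la$ is a local minimum point of a function $d(t)-ct$ with $c\in\R$. Such a point would exist if $d'(\la_1)<d'(\la_2)$ for some small $\la_1<\la_2$, or if $d'$ were constant on $[\la_1,\la_2]$. Hence $d'$ is strictly decreasing near $0$.
\end{proof}

Next we compare sign-changing radial solutions with positive ones.

\begin{proposition}\label{radial}
If $u\in L^2(\RN)$ is a sign-changing radial solution of \eqref{Pl}, then $W_\la$ exists and $\|W_\la\|_2<\|u\|_2$.
\end{proposition}

\begin{proof}
By Lemmas \ref{ident} and \ref{tail}, either $\la>0$, or $\la=0$, $p>2^*$ and $N\ge5$. Consider the tail of $u$, on $[R,+\infty)$ with $R>0$. Let $T_R,M_R,P_R$ be the integrals $T,M,P$ restricted to $\{|x|>R\}$. Since $u'(R)=0$, we have $T_R+\la M_R=P_R$. Proposition \ref{ratio} thus gives
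\[
\frac{T_R}{M_R}<\frac{T(W_\la)}{M(W_\la)},
\]
and it suffices to prove that $T(W_\la)\le T_R$.

Extend the tail to a function $\tilde u$ on $\R$ by the constant $u(R)$, and put $\ell=\Phi(\tilde u')-F(\tilde u)$. For the function $H$ associated with $\tilde u$, \eqref{ode} gives on $(0,+\infty)$
\[
(r^nH)'=-nr^{n-1}\ell,\qquad(r^NH)'=r^n\big(\tilde u'\phi(\tilde u')-N\ell\big).
\]
By Lemma \ref{tail}, $r^NH\to0$ at infinity, so
\begin{equation}\label{moments}
\int_0^\infty r^{n-1}\ell\,dr=0,\qquad NI_\la\big(\tilde u(|\cdot|)\big)=T_R.
\end{equation}
We have $\ell<0$ for $r\le R$, and $\ell>0$ where $F(\tilde u)\le0$. At the remaining points,
\[
\frac{\Phi(u')}{F(u)}=\frac\theta{1-\theta}\cdot\frac1U\cdot\frac{uf(u)}{F(u)}
\]
has positive derivative. Indeed, where $w'\ge0$ this is clear from the left-hand side. Where $w'<0$, the three factors on the right have nonnegative derivative, and $U'<0$ by Lemma \ref{shape}. Together with \eqref{moments}, this shows that $\ell$ changes sign exactly once, at some $r_1>R$.

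For $s\in\R$ let $u^s(x)=\tilde u(|x|+s)\in\cD$. Up to a positive constant factor,
\[
I_\la(u^s)=\int_s^\infty(r-s)^n\ell\,dr,\qquad\frac d{ds}I_\la(u^s)=-nk(s),\qquad k(s)=\int_s^\infty(r-s)^{n-1}\ell\,dr.
\]
Clearly $k(s)>0$ for $s\ge r_1$. For $s<r_1$, the weight $(r-s)^+/(r_1-s)$ is nonincreasing in $s$ if $r<r_1$, and increasing in $s$ if $r>r_1$. So $k(s)/(r_1-s)^{n-1}$ is increasing. As $k(0)=0$ by \eqref{moments}, $I_\la(u^s)$ is largest at $s=0$.

The integrand of $\cN_\la$, evaluated along $\tilde u$, is a negative constant for $r\le R$, and it is positive for large $r$ by Lemma \ref{tail}. Hence $\cN_\la(u^s)$ is negative as $s\to-\infty$ and positive for large $s$. So $u^s\in\cM_\la$ for some $s$, and
\[
T(W_\la)\le NI_\la(u^s)\le NI_\la(u^0)=T_R.
\]
For $\la>0$ the first inequality follows from \eqref{dT}. For $\la=0$, let $\tau\to0^+$ in $T(W_\tau)\le N\Lambda_\tau(u^s)$ and use \eqref{limit} and Fatou's lemma.
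\end{proof}

Without symmetry we have the following estimate.

\begin{proposition}\label{nodal}
If $u\in L^2(\RN)$ is a sign-changing solution of \eqref{Pl} with $\la\ge0$, then
\[
\|u\|_2^2>2\bar M,\qquad\text{where }\bar M=\rho_*^2\min\Big\{\frac p2,\frac{N(p-2)}4\Big\}^{-\beta},\quad\beta=\frac{N+2}p.
\]
\end{proposition}

\begin{proof}
Write $T_\pm$, $M_\pm$, $P_\pm$ for the values of $T,M,P$ at $u^\pm\in\cD$. If $t^p=pT_\pm/(2P_\pm)$, then $I(t\star u^\pm)<0$ by \eqref{Phi}, and this remains true for slightly smaller $t$. So Lemma \ref{neg} gives
\begin{equation}\label{each}
M_\pm>\rho_*^2\Big(\frac{2P_\pm}{pT_\pm}\Big)^\beta.
\end{equation}
By \eqref{NP}, $T_\pm\le P_\pm$. This settles the case $p\ge2^*$, in which the minimum equals $p/2$.

Let $p<2^*$. Then $\la>0$, the minimum equals $p\delta_p/2$, and
\[
\kappa:=\frac{\delta_p}{1-\delta_p}\ge\frac N2\ge\beta.
\]
Define $s_\pm$ by $T_\pm=\delta_p(1+s_\pm)P_\pm$. By \eqref{NP}, $\la M_\pm=(1-\delta_p)(1-\kappa s_\pm)P_\pm$, so $1-\kappa s_\pm$ and $1-\beta s_\pm$ are positive. By \eqref{each} and Bernoulli's inequality, $M_\pm>\bar M(1+s_\pm)^{-\beta}\ge\bar M(1-\beta s_\pm)$. Therefore
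\[
T_\pm-\delta_pP_\pm=\frac{\kappa\la M_\pm s_\pm}{1-\kappa s_\pm}\ge\frac{\kappa\la M_\pm s_\pm}{1-\beta s_\pm}=\frac{\kappa\la}\beta\Big(\frac{M_\pm}{1-\beta s_\pm}-M_\pm\Big)>\frac{\kappa\la}\beta(\bar M-M_\pm).
\]
By \eqref{NP2} the two left-hand sides have negative sum, so $M_++M_->2\bar M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Let $\rho^*=\lim_{\la\to0^+}\|W_\la\|_2$. By Lemma \ref{small}, $\rho^*=+\infty$ if $p\le2^*$ or $N\le4$, and $\rho^*=\|W_0\|_2<+\infty$ otherwise.

\eqref{s1} By Theorem \ref{uniq} and Lemmas \ref{mass} and \ref{small}, the masses of the nonnegative solutions are the values of the positive continuous function $\mu$. Its domain is $(0,+\infty)$ if $\rho^*=+\infty$, and $[0,+\infty)$ otherwise, and $\mu$ tends to $+\infty$ at each open end. So $\rho_*>0$ and the range of $\mu$ is $[\rho_*^2,+\infty)$. By Proposition \ref{radial}, sign-changing radial solutions have mass larger than $\rho_*^2$.

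\eqref{s2} If $\rho_*<\rho<\rho^*$, then $\mu$ takes the value $\rho^2$ on both sides of a minimum point. Moreover $\mu$ is strictly increasing near $+\infty$, and near $0$ it is either bounded or strictly decreasing from $+\infty$. This gives the count for large $\rho$.

\eqref{s3} Under \eqref{range} we have $2\bar M\ge\rho_*^2$, so the first claim follows from \eqref{s1} and Proposition \ref{nodal}. If $p\le2+\frac4{N-1}$, then $p<2^*$, so every solution has $\la>0$. In this case the left-hand side of \eqref{range} is at most $\big(\frac N{N-1}\big)^{N/2}\le(3/2)^{3/2}<2$, and the proof is complete.
\end{proof}

\end{document}
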